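# Sharp smoothing time and sharp modulus of continuity for nonlocal heat equations of order 0⁺ with measurable kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider ∂ₜu + Lu = 0 on ℝᴺ, where L has a symmetric measurable jump kernel lying, near the diagonal, between λ and Λ times the kernel of log(I−Δ). De Pablo, Lee, Quirós and Ruiz-Cases proved that Lᵖ data, p > 1, reach every L^q with p ≤ q < ∞ in finite time. We show that for 1 ≤ p < ∞ and t > N/(2λp) the solution is bounded and continuous, with modulus (log 1/r)^(−γ), where γ = 2λ/(λ+Λ). Both the time and the exponent are optimal. We also construct a translation-invariant Lévy operator whose semigroup maps Lᵖ to L^q instantly for all 1 < p ≤ q < ∞, but has a solution that never becomes bounded. This answers the main open question of those authors.

## 1. Introduction

### Setting

A *kernel* is a measurable symmetric function $J\ge0$ on $\mathbb R^N\times\mathbb R^N$ with $\sup_x\int\min(1,|x-y|^2)J(x,y)\,dy<\infty$. Put

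$$\mathcal E(f,g)=\tfrac12\iint(f(x)-f(y))(g(x)-g(y))J(x,y)\,dx\,dy,\qquad \mathcal F=\{f\in L^2:\mathcal E(f,f)<\infty\}.$$

Let $L\ge 0$ be the self-adjoint operator of this Dirichlet form. The semigroup $P_t=e^{-tL}$ preserves positivity and contracts every $L^p$.

Given a reference function $k$ and constants $0<\lambda\le\Lambda$, $b\ge0$, we use the ellipticity conditions

$$\sup_x\int\big(\lambda k(x-y)-J(x,y)\big)_+dy\le b,\tag{L}$$

$$\sup_x\int\big(J(x,y)-\Lambda k(x-y)\big)_+dy\le b.\tag{U}$$

The main case is $k=K$, where

$$K(z)=c_N|z|^{-N}\mathbf 1_{\{|z|<1\}},\qquad c_N=\pi^{-N/2}\Gamma(N/2)=2/|\mathbb S^{N-1}|.$$

The kernel of $\log(I-\Delta)$ is

$$J_{\log}(z)=\pi^{-N/2}|z|^{-N}\int_0^\infty s^{N/2-1}e^{-s-|z|^2/(4s)}\,ds.$$

It decays exponentially. The inequality $1-e^{-a}\le a^{1/4}$ gives $|J_{\log}-K|\le C|z|^{1/2-N}$ on $B_1$. Hence $J_{\log}-K\in L^1$, and the pointwise bounds $\lambda J_{\log}\le J\le\Lambda J_{\log}$ for $|x-y|<1$ imply (L) and (U) with $k=K$.

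### Previous results

**The parabolic problem.** De Pablo, Lee, Quirós and Ruiz-Cases [PLQR, Theorem 5.1] assume $J\ge J_{\log}$ for $|x-y|<1$ and $u_0\in L^p$ with $p>1$. They prove that $P_{N/(2p)}u_0\in L^q$ for all $q\in[p,\infty)$. They obtain boundedness and further regularity only for translation-invariant kernels.

In their Section 7 they write that under ellipticity alone "at most $L^\infty$ is expected", and that even this may need extra assumptions. They single out as their most significant open question whether solutions can enter every $L^q$, $q<\infty$, in finite time and yet never become bounded. They expect that no translation-invariant operator behaves in this way. They also ask whether a Dirichlet condition can make the smoothing instantaneous.

**Symmetrization.** Ferone, Piscitelli and Volzone [FPV, Theorem 1.2] prove a mass concentration comparison on bounded domains, for kernels bounded below by a translation-invariant one.

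**Elliptic regularity.** For bounded right-hand sides and kernels comparable to $K$ and even in the increment, Kassmann and Mimica [KM] prove an a priori modulus $(\log 1/r)^{-\beta}$ with an unspecified $\beta\in(0,1)$. Jarohs, Kassmann and Weth [JKW] prove continuity of bounded weak solutions for a wide class of weakly singular kernels. Higher regularity for more regular data is studied in [CS] and [BRSS]. To my knowledge, the optimal interior exponent for measurable kernels was not known.

### Results

Throughout,

$$\gamma=\frac{2\lambda}{\lambda+\Lambda},\qquad t_p=\frac N{2\lambda p},$$

and osc denotes essential oscillation.

**Theorem 1.** *Let $k=K$ and $1\le p<\infty$.*

*(a) If (L) holds, then $\|P_t\|_{p\to q}\le e^{b't}\|(I-\Delta)^{-\lambda t}\|_{p\to q}$ for $p\le q\le\infty$, where $b'=b+\lambda\|J_{\log}-K\|_1$. In particular, $P_t:L^p\to L^\infty$ is bounded for $t>t_p$.*

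*(b) If (L) and (U) hold, $t>t_p$ and $u_0\in L^p$, then $P_tu_0$ is continuous and*

$$|P_tu_0(x)-P_tu_0(y)|\le C\,\|u_0\|_p\Big(\log\frac1{|x-y|}\Big)^{-\gamma}\qquad(|x-y|\le\tfrac12),$$

*with $C=C(N,p,\lambda,\Lambda,b,t)$.*

*(c) Both $t_p$ and $\gamma$ are optimal, for all $N$ and all $\lambda\le\Lambda$. For $L=\lambda\log(I-\Delta)$ there is $u_0\in L^p$ with $P_{t_p}u_0\notin L^\infty$. There are also a kernel satisfying (L) and (U), with $b=0$ if $\lambda<\Lambda$, and a Schwartz function $v$, such that*

$$\operatorname{osc}_{B_r}P_tv\ge c(t)\,(\log 1/r)^{-\gamma},\qquad c(t)>0,$$

*for all $t>0$ and $0<r\le\frac12$.*

Part (b) rests on a local elliptic estimate, which also covers kernels less singular than $K$. We call $u\in L^\infty(\mathbb R^N)$ a *weak solution* of $Lu=f$ in $B_R$ if $\int_{B_R}\int_{\mathbb R^N}(u(x)-u(y))^2J\,dy\,dx<\infty$ and $\mathcal E(u,\varphi)=\int f\varphi$ for every bounded $\varphi\in\mathcal F$ with compact support in $B_R$.

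**Theorem 2.** *Let $k$ be radial and nonincreasing, with $0\le k(z)\le A|z|^{-N}$. Suppose that $\Psi(r)=\int_{|z|\ge r}k$ is finite for $r>0$ and that $\Psi(0+)=\infty$. Assume (L) and (U). If $u$ is a weak solution of $Lu=f$ in $B_R$ with $f$ bounded, then for $0<r\le R$,*

$$\operatorname{osc}_{B_r}u\le C\Big(\|u\|_{L^\infty(\mathbb R^N)}+\frac{\|f\|_{L^\infty(B_R)}}{1+\Psi(R)}\Big)\Big(\frac{1+\Psi(R)}{1+\Psi(r)}\Big)^{\gamma},$$

*where $C=C(N,\lambda,\Lambda,A,b)$. For $k=K$ this rate is attained.*

Next we answer the main question of [PLQR].

**Theorem 3.** *For every $N\ge1$ there is a translation-invariant kernel with the following two properties.*

*(i) $P_t:L^p\to L^q$ is bounded for all $t>0$ and $1<p\le q<\infty$.*

*(ii) There is a nonnegative $u_0\in\bigcap_{1\le p<\infty}L^p$ such that $P_tu_0\notin L^\infty$ for every $t>0$.*

So strong hypercontractivity, and even supercontractivity, does not imply eventual ultracontractivity for Lévy operators. The Dirichlet question is answered in Proposition 5.

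**What is new.** The main contributions are Theorem 1(b), the optimality of its exponent, and Theorems 2 and 3. The exponent $\gamma$ plays the role that the Piccinini–Spagnolo exponent [PS] plays for planar second-order equations. Theorem 1(a) already strengthens the smoothing conclusion of [PLQR, Theorem 5.1], but it is essentially an application of the comparison principle of [FPV]. I include a short proof on $\mathbb R^N$.

## 2. The sharp elliptic estimate

This section proves the estimate of Theorem 2. Write $U=\|u\|_{L^\infty(\mathbb R^N)}$ and $F=\|f\|_{L^\infty(B_R)}$, and assume $U>0$. Define the convex function

$$\phi(s)=\max(\lambda s,\Lambda s).$$

### 2.1 A maximum principle at one scale

The following barrier argument is in the spirit of [Si] and [KM]. It is arranged so that the error is additive and no multiplicative constant is lost.

**Lemma 4.** *There is $C_0=C_0(N,\Lambda,A,b)>0$ such that, with $T=C_0U+F$, the following holds. If $3r\le R$, $c\in\mathbb R$ and*

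$$\int_{|y|\ge r}\phi(u(y)-c)\,k(y)\,dy\le-T,\tag{1}$$

*then $u\le c$ a.e. in $B_r$.*

*Proof.* Let $k_r=k\mathbf 1_{\{|z|\ge r\}}$. We first show that

$$\int|k_r(y-x)-k_r(y)|\,dy\le C_NA\qquad(|x|\le2r).\tag{2}$$

The function $\tilde k=\min(k,Ar^{-N})$ satisfies $\|\tilde k-k_r\|_1\le A|B_1|$. Its level set $\{\tilde k>\tau\}$ is a ball of radius at most $(A/\tau)^{1/N}$. By the layer-cake formula,

$$\|\tilde k(\cdot-x)-\tilde k\|_1\le C_N|x|\int_0^{Ar^{-N}}(A/\tau)^{(N-1)/N}d\tau\le C_N'A.$$

This proves (2).

We may assume $c<U$, and (1) forces $c>-U$. Set

$$\eta(x)=2U\min\{1,(|x|/r-1)_+\},\qquad w=(u-c-\eta)_+.$$

Then $w$ is bounded, vanishes outside $B_{2r}$, and belongs to $\mathcal F$. Split $\mathcal E=\mathcal E_<+\mathcal E_\ge$ according to whether $|x-y|<r$ or $|x-y|\ge r$.

*Short jumps.* Since $w$ is a nondecreasing function of $u-\eta$, we have $\mathcal E_<(u-\eta,w)\ge0$. By (U),

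$$\int_{|x-y|<r}\frac{|x-y|}r J(x,y)\,dy\le\Lambda A|\mathbb S^{N-1}|+b.$$

Therefore

$$\mathcal E_<(u,w)\ge\mathcal E_<(\eta,w)=\int w(x)\int_{|x-y|<r}(\eta(x)-\eta(y))J\,dy\,dx\ge-CU\int w.$$

*Long jumps.* By (L) and (U), we can write $J=a(x,y)k(x-y)+E(x,y)$ with $\lambda\le a\le\Lambda$ and $\int|E(x,y)|\,dy\le2b$. If $w(x)>0$, then $u(x)>c$ and $|x|<2r$. Using $|u-c|\le 2U$, and then (2) and (1), we get

$$\begin{aligned}\int_{|x-y|\ge r}(u(x)-u(y))J\,dy&\ge\int_{|x-y|\ge r}(c-u(y))J\,dy\\&\ge-\int\phi(u(y)-c)\,k_r(y-x)\,dy-4bU\ \ge\ T-CU.\end{aligned}$$

By symmetry of $J$, this gives $\mathcal E_\ge(u,w)\ge(T-CU)\int w$.

Altogether, $F\int w\ge\mathcal E(u,w)\ge(T-C_1U)\int w$ with $C_1=C_1(N,\Lambda,A,b)$. Taking $C_0=C_1+1$ forces $w=0$. Since $\eta=0$ on $B_r$, the lemma follows. ∎

### 2.2 Nested bounds

Let $r_0=\infty$, and for $n\ge1$ choose $r_n$ with $\Psi(r_n)=n$. The shells $S_j=\{r_{j+1}\le|y|<r_j\}$, $j\ge0$, satisfy $\int_{S_j}k=1$. Put $\bar u_j=\int_{S_j}uk$.

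Let $n_0\ge1$ be the least integer greater than $\Psi(R/3)$. Then $3r_n\le R$ for $n\ge n_0$. Since $\Psi(R/3)-\Psi(R)\le C_NA$,

$$\tfrac12(1+\Psi(R))\le n_0\le C(1+\Psi(R)).\tag{3}$$

We construct nested intervals $[m_n,M_n]$, of lengths $\omega_n>0$, such that $m_n\le u\le M_n$ a.e. in $B_{r_n}$. Start with

$$M_j=H,\quad m_j=-H\quad(0\le j\le n_0),\qquad H=U+\frac T{\lambda n_0}.$$

Once the $j$-th interval is known, define $\theta_j\in[0,1]$ by $\bar u_j=\theta_jM_j+(1-\theta_j)m_j$. Introduce the affine functions

$$G_n^+(c)=\sum_{j<n}\big[\Lambda\theta_j(M_j-c)-\lambda(1-\theta_j)(c-m_j)\big],$$

$$G_n^-(c)=\sum_{j<n}\big[\Lambda(1-\theta_j)(c-m_j)-\lambda\theta_j(M_j-c)\big].$$

Their slopes are $-\alpha_n$ and $\beta_n$ respectively, where

$$\alpha_n=\sum_{j<n}[\Lambda\theta_j+\lambda(1-\theta_j)]\ge\lambda n,\qquad\beta_n=\sum_{j<n}[\Lambda(1-\theta_j)+\lambda\theta_j]\ge\lambda n.$$

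On $S_j$, bound the convex functions $s\mapsto\phi(\pm(s-c))$ by their chords over $[m_j,M_j]$. Integrating and summing over $j<n$ gives

$$\int_{|y|\ge r_n}\phi(\pm(u-c))\,k\,dy\le G_n^\pm(c)\qquad\text{for }c\in[m_{n-1},M_{n-1}].\tag{4}$$

For $n\ge n_0$ we maintain the inequalities

$$G_n^+(M_n)\le-T,\qquad G_n^-(m_n)\le-T.\tag{5}$$

They hold for $n=n_0$, because $G^\pm_{n_0}(\pm H)=-\lambda\sum_{j<n_0}(H\mp\bar u_j)\le-T$.

Given the intervals up to index $n\ge n_0$, set

$$M_{n+1}=M_n-\frac{\lambda(1-\theta_n)\omega_n}{\alpha_{n+1}},\qquad m_{n+1}=m_n+\frac{\lambda\theta_n\omega_n}{\beta_{n+1}}.$$

Then

$$\omega_{n+1}=(1-\delta_n)\omega_n,\qquad\delta_n=\frac{\lambda(1-\theta_n)}{\alpha_{n+1}}+\frac{\lambda\theta_n}{\beta_{n+1}}\le\frac1{n+1}<1.$$

So the new interval is nondegenerate and contained in the old one. Moreover,

$$G^+_{n+1}(M_{n+1})=G^+_{n+1}(M_n)+\lambda(1-\theta_n)\omega_n=G_n^+(M_n),$$

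and likewise $G^-_{n+1}(m_{n+1})=G^-_n(m_n)$. Thus (5) holds for $n+1$. By (4) and Lemma 4, applied to $u$ and to $-u$, we obtain $m_{n+1}\le u\le M_{n+1}$ in $B_{r_{n+1}}$. This completes the construction.

### 2.3 The rate

We have no control over the numbers $\theta_n$, but their effect can be bounded by a telescoping sum. Put

$$\rho=\frac{\Lambda-\lambda}{\Lambda+\lambda},\qquad\sigma_j=2\theta_j-1,\qquad\Sigma_n=\sum_{j<n}\sigma_j,\qquad\tau_n=\frac{\Sigma_n}n\in[-1,1].$$

Then $\alpha_n=\frac{\Lambda+\lambda}2n(1+\rho\tau_n)$ and $\beta_n=\frac{\Lambda+\lambda}2n(1-\rho\tau_n)$. Since $1/(1+s)\ge1-s$ for $s>-1$,

$$\delta_n=\frac\gamma{n+1}\Big[\frac{1-\theta_n}{1+\rho\tau_{n+1}}+\frac{\theta_n}{1-\rho\tau_{n+1}}\Big]\ge\frac\gamma{n+1}+\gamma\rho\,\frac{\sigma_n\tau_{n+1}}{n+1}.$$

Also,

$$\frac{\sigma_n\tau_{n+1}}{n+1}=\frac{(\Sigma_{n+1}-\Sigma_n)\Sigma_{n+1}}{(n+1)^2}\ge\frac{\Sigma_{n+1}^2-\Sigma_n^2}{2(n+1)^2}\ge\frac{\tau_{n+1}^2-\tau_n^2}2.$$

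Summing gives $\sum_{j=n_0}^{n-1}\delta_j\ge\gamma\log\frac{n+1}{n_0+1}-\frac12$. Hence

$$\operatorname{osc}_{B_{r_n}}u\le\omega_n\le2\sqrt e\,H\Big(\frac{n_0+1}{n+1}\Big)^\gamma\qquad(n\ge n_0).\tag{6}$$

If $\Psi(r)>n_0$, choose $n\ge n_0$ with $n<\Psi(r)\le n+1$. Then $r<r_n$, and (6) and (3) give the estimate of Theorem 2. If $\Psi(r)\le n_0$, the estimate follows from $\operatorname{osc}u\le2U$ and (3). ∎

That the rate is attained is shown in Section 4, Step 1.

## 3. The parabolic estimates

Let $Q_t=(I-\Delta)^{-\lambda t}$, the semigroup of the kernel $\lambda J_{\log}$. It is convolution with a Bessel kernel, which is a radial nonincreasing probability density. By the standard asymptotics of Bessel kernels, this density lies in $L^{p'}$ exactly when $t>t_p$. Hence $Q_t:L^p\to L^\infty$ is bounded exactly when $t>t_p$. With the closed graph theorem, this proves the assertion about $t_p$ in Theorem 1(c).

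### Proof of Theorem 1(a)

We combine Trotter's formula with Riesz's rearrangement inequality, as in [ALT].

Suppose first that $J\ge\lambda J_{\log}$ everywhere. Let $R_t$ be the semigroup of the kernel $J-\lambda J_{\log}$. The form $\mathcal E$ is the sum of the closed, densely defined forms of $Q_t$ and $R_t$. Kato's product formula for form sums [Ka] gives

$$P_tf=\lim_{n\to\infty}(Q_{t/n}R_{t/n})^nf\quad\text{in }L^2.$$

Let $*$ denote symmetric decreasing rearrangement. For nonnegative $f,g\in L^1\cap L^\infty$ with $g=g^*$, write $f\prec g$ if $\int_Ef\le\int_{E^*}g$ for every set $E$ of finite measure. By the layer-cake formula, $f\prec g$ implies $\int fh\le\int gh^*$ for all integrable $h\ge0$.

Suppose $f\prec g$. Since $0\le R_s\mathbf 1_E\le1$ and $\int R_s\mathbf 1_E\le|E|$,

$$\int_ER_sf=\int fR_s\mathbf 1_E\le\int g\,(R_s\mathbf 1_E)^*\le\int_{E^*}g.$$

Thus $R_sf\prec g$.

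Riesz's inequality [LL, Theorem 3.7] gives $\int_B(Q_s\mathbf 1_E)^*\le\int_BQ_s\mathbf 1_{E^*}$ for every centered ball $B$. Therefore

$$\int_EQ_sf\le\int g\,(Q_s\mathbf 1_E)^*\le\int g\,Q_s\mathbf 1_{E^*}=\int_{E^*}Q_sg.$$

As $Q_sg$ is radial and nonincreasing, $Q_sf\prec Q_sg$.

Starting from $f\prec f^*$, iterating and passing to the limit, we get $P_tf\prec Q_tf^*$. By duality, $\|P_tf\|_q\le\|Q_tf^*\|_q$. Positivity and density then give $\|P_t\|_{p\to q}\le\|Q_t\|_{p\to q}$.

In general, apply this to $\tilde J=\max(J,\lambda J_{\log})$. By (L), the function $V(x)=\int(\tilde J-J)\,dy$ is at most $b'$. Let $B$ be the integral operator with kernel $\tilde J-J\ge0$. Then

$$b'-\tilde L=-L+(b'-V+B),$$

and the operator in parentheses is bounded and preserves positivity. The Dyson series gives $P_tf\le e^{b't}\tilde P_tf$ for $f\ge0$. ∎

### Proof of Theorem 1(b)

We claim that $\|LP_t\|_{p\to\infty}\le C$ for $t>t_p$.

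For $1<p<\infty$, Stein's analyticity theorem for symmetric contraction semigroups [St, Chapter III, Theorem 1] gives $\|LP_\varepsilon\|_{p\to p}\le C_p/\varepsilon$. Write $LP_t=P_{t-\varepsilon}LP_\varepsilon$ with $t-\varepsilon>t_p$, and use part (a).

For $p=1$, write $t=2s+\varepsilon$ with $s>t_1/2=t_2$ and $\varepsilon>0$. By part (a) and duality, $P_s$ maps $L^2\to L^\infty$ and $L^1\to L^2$. The claim follows from $LP_t=P_s(LP_\varepsilon)P_s$.

Now let $u_0\in L^1\cap L^\infty$ and $u=P_tu_0$. Then $u\in D(L)$ and $\|u\|_\infty+\|Lu\|_\infty\le C\|u_0\|_p$. Apply Theorem 2 on every ball of radius $1$, with $\Psi(r)=2\log(1/r)$. This gives a continuous representative with the stated modulus. The case of general $u_0\in L^p$ follows by density. ∎

### The Dirichlet problem

For a nonempty open set $\Omega$, let $P_t^\Omega$ be the semigroup of $\mathcal E$ restricted to functions vanishing a.e. outside $\Omega$.

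**Proposition 5.** *Assume (U) with $k=K$, and let $1\le p<q\le\infty$. If $2\Lambda t<N(1/p-1/q)$, then $P_t^\Omega$ is not bounded from $L^p(\Omega)$ to $L^q(\Omega)$.*

*Proof.* Let $B=B_r(x_0)\subset\Omega$ with $r<1$. Then

$$\mathcal E(\mathbf 1_B,\mathbf 1_B)=\int_B\int_{B^c}J\le\int_B\Big(2\Lambda\log\frac1{r-|x-x_0|}+b\Big)dx\le|B|\Big(2\Lambda\log\frac1r+C\Big).$$

Jensen's inequality for the spectral measure gives $\langle P^\Omega_t\mathbf 1_B,\mathbf 1_B\rangle\ge|B|e^{-Ct}r^{2\Lambda t}$. Hence $\|P_t^\Omega\|_{p\to q}\ge c\,r^{2\Lambda t-N(1/p-1/q)}$. Let $r\to0$. ∎

So a Dirichlet condition never makes the smoothing instantaneous. When $\lambda=\Lambda$, the domination $0\le P_t^\Omega\le P_t$ and Theorem 1(a) show that the threshold time is $\frac N{2\lambda}(\frac1p-\frac1q)$ on every $\Omega$.

## 4. Optimality of the exponent

Let $D=(\Lambda-\lambda)K$ if $\lambda<\Lambda$, and $D=\mathbf 1_{B_1}$ if $\lambda=\Lambda$. Define

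$$J(x,y)=\lambda K(x-y)+D(x-y)\mathbf 1_{\{x_1y_1>0\}}.$$

This kernel satisfies (L) and (U), with $b=0$ if $\lambda<\Lambda$. It is invariant under the reflection $x=(x_1,x')\mapsto\bar x=(-x_1,x')$. Below, "odd" refers to this reflection. Put $\mathbb H=\{x_1>0\}$ and $k_0=\lambda K+D$, and define

$$\chi(x)=e^{-\sqrt{1+|x|^2}},\qquad g(h)=\big(1+\log_+\tfrac1h\big)^{-\gamma},\qquad W(h)=\operatorname{sgn}(h)\,g(|h|),$$

$$v(x)=\tanh(x_1)\chi(x),\qquad w(x)=W(x_1)\chi(x).$$

We have $|\nabla\chi|\le\chi$, $0<g\le1$ and $0\le g'(h)\le1/h$. In particular,

$$|W(h)-W(h+z)|\le\min(2,4|z|/|h|).\tag{7}$$

It follows that

$$\int|w(x)-w(y)|J(x,y)\,dy\le C\big(1+\log_+(1/|x_1|)\big)\chi(x)\in L^1\cap L^2.$$

By Fubini's theorem, $w\in D(L)$ and $Lw(x)=\int(w(x)-w(y))J\,dy$. The same holds for $v$, and $|Lv|\le C\chi$.

**Step 1: $|Lw|\le C\chi$.** By oddness we may take $h=x_1>0$. Write

$$w(x)-w(y)=\chi(x)\big(W(x_1)-W(y_1)\big)+W(y_1)\big(\chi(x)-\chi(y)\big).$$

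The second term contributes $O(\chi(x))$. So does the part of $J$ involving $D$ when $\lambda=\Lambda$.

Since $\int_{\mathbb R^{N-1}}(1+|z'|^2)^{-N/2}dz'=|\mathbb S^{N-1}|/2$, we have $\int K(z,z')\,dz'=1/|z|+O(1)$ for $|z|<1$. It therefore suffices to bound

$$I(h)=\int_{-1}^1\big(W(h)-W(h+z)\big)\,a(h+z)\,\frac{dz}{|z|},$$

where $a=\Lambda$ on $(0,\infty)$ and $a=\lambda$ on $(-\infty,0)$.

By (7), the range $|z|\le2h$ contributes $O(1)$. This settles $h\ge\frac12$. For $h<\frac12$ and $z\ge2h$, we have $|g(z\pm h)-g(z)|\le2h/z$. With $s=1+\log(1/h)$, we obtain

$$\begin{aligned}I(h)&=\int_{2h}^1\big[\Lambda(g(h)-g(z))+\lambda(g(h)+g(z))\big]\frac{dz}z+O(1)\\&=(\Lambda+\lambda)s^{1-\gamma}-(\Lambda-\lambda)\int_1^s\sigma^{-\gamma}d\sigma+O(1).\end{aligned}$$

If $\lambda<\Lambda$, the growing terms cancel, because $(\Lambda-\lambda)/(1-\gamma)=\Lambda+\lambda$. If $\lambda=\Lambda$, then $\gamma=1$ and there is no growing term. This proves Step 1.

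Thus $w$ is bounded, $Lw$ is bounded, and $\operatorname{osc}_{B_r}w\asymp(\log1/r)^{-\gamma}$. This completes the proof of Theorem 2.

**Step 2: $Lv\le\mu v-c\chi$ on $\mathbb H$, for some $\mu,c>0$.** For $x\in\mathbb H$,

$$Lv(x)=\int(v(x)-v(x+z))k_0(z)\,dz-\int_{y_1<0}(v(x)-v(y))D(x-y)\,dy.$$

Let $0<x_1\le\frac14$. By oddness, the first integral vanishes if $x$ is replaced by $(0,x')$. This replacement changes $v(x)-v(x+z)$ by at most $C\chi(x)\min(x_1,|z|)$ for $|z|<1$. So the first integral is $O(\chi(x)\,x_1\log(1/x_1))$.

The second integrand is nonnegative. It is at least $c\chi(x)$ on the set $\{y_1<-\frac14,\ |x-y|<1\}$, whose measure is bounded below.

Hence $Lv\le-c\chi$ on some strip $0<x_1<\delta$. For $x_1\ge\delta$ we have $|Lv|\le C\chi$ and $v\ge\tanh(\delta)\chi$, so it suffices to take $\mu$ large.

**Step 3: comparison.** Set

$$\underline u(t)=e^{-\mu t}\Big(v+\frac{\varepsilon t}{1+t}\,w\Big).$$

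By Steps 1 and 2, for small $\varepsilon>0$,

$$\partial_t\underline u+L\underline u\le e^{-\mu t}(-c+C\varepsilon)\chi\le0\quad\text{on }\mathbb H.$$

The function $\zeta(t)=\underline u(t)-P_tv\in D(L)$ is odd, is $C^1$ in time with values in $L^2$, and vanishes at $t=0$. For odd functions, folding the integral onto $\mathbb H\times\mathbb H$ gives

$$\begin{aligned}\mathcal E(\zeta,\varphi)={}&\iint_{\mathbb H^2}(\zeta(x)-\zeta(y))(\varphi(x)-\varphi(y))\big[k_0(x-y)-\lambda K(x-\bar y)\big]\,dx\,dy\\&+4\lambda\iint_{\mathbb H^2}\zeta(x)\varphi(x)K(x-\bar y)\,dx\,dy.\end{aligned}$$

The bracket is nonnegative, since $|x-y|\le|x-\bar y|$. Let $\varphi$ be the odd function equal to $\zeta_+$ on $\mathbb H$. The formula shows that $\mathcal E(\varphi,\varphi)\le\mathcal E(\zeta,\zeta)<\infty$ and $\mathcal E(\zeta,\varphi)\ge0$. Therefore

$$\frac d{dt}\int_{\mathbb H}\zeta_+^2\le-2\int_{\mathbb H}\zeta_+L\zeta=-\mathcal E(\zeta,\varphi)\le0.$$

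So $\zeta\le0$ on $\mathbb H$, and hence

$$P_tv(x)\ge \frac{\varepsilon te^{-\mu t}}{1+t}\,g(x_1)\chi(x)\quad\text{a.e. on }\mathbb H.$$

Since $P_tv$ is odd, this completes the proof of Theorem 1(c). ∎

## 5. Proof of Theorem 3

The construction is inspired by Bonami's $L^p$-improving Riesz products [Bo]. For ground-state transformed Schrödinger semigroups, the gap between supercontractivity and ultracontractivity is classical [DS].

For $n\ge1$ put

$$\kappa_n=\sqrt{\log(n+1)},\qquad\varepsilon_n=2^{-n-\exp(n^4)}.$$

Let $g_n$ be the Gaussian density on $\mathbb R^N$ with Fourier transform $e^{-\varepsilon_n^2|\xi|^2}$. Define $J(x,y)=\nu(x-y)$, where

$$\nu(z)=\frac12\sum_{n\ge1}\sum_{i=1}^N\kappa_n\big[g_n(z-2^{-n}e_i)+g_n(z+2^{-n}e_i)\big].$$

The function $\nu$ is even and $\int|z|^2\nu<\infty$, so $J$ is a kernel. The semigroup is convolution with symmetric probability measures $\mu_t$ satisfying $\hat\mu_t=e^{-tm}$, where

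$$m(\xi)=\int(1-\cos\xi\cdot z)\,\nu(z)\,dz=\sum_{n,i}\kappa_n\big[1-\cos(2^{-n}\xi_i)\,e^{-\varepsilon_n^2|\xi|^2}\big].$$

For $c\in[-1,1]$ and $s\in[0,1]$ we have

$$\tfrac12(1-c)\le1-cs\le(1-c)+(1-s).\tag{8}$$

### Proof of (i)

Let $f\in\mathcal F\cap L^1\cap L^\infty$ with $\|f\|_2=1$. Put $d_{n,i}=\|f(\cdot+2^{-n}e_i)-f\|_2^2\le4$. By Plancherel's theorem and the first inequality in (8),

$$\sum_{n,i}\kappa_nd_{n,i}\le4\,\mathcal E(f,f).\tag{9}$$

On each unit lattice cube $Q$, the binary digits of the coordinates are independent fair bits. Let $\pi_{n,i}$ flip the $n$-th digit of the $i$-th coordinate. Gross's two-point inequality and its tensorization [Gr] give

$$\int_Qf^2\log f^2-\Big(\int_Qf^2\Big)\log\int_Qf^2\le\frac12\sum_{n,i}\int_Q(f\circ\pi_{n,i}-f)^2.$$

To pass from finitely many bits to all of them, apply the inequality to the conditional expectations of $f$ given finitely many digits. Then use Jensen's inequality on the right and bounded martingale convergence on the left.

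We have $\int_Qf^2\le1$. Since $\pi_{n,i}x=x\pm2^{-n}e_i$, we also have $\|f\circ\pi_{n,i}-f\|_2^2\le2d_{n,i}$. Summing over $Q$ and using (9), we obtain for every integer $M\ge1$

$$\int f^2\log f^2\le\sum_{n,i}d_{n,i}\le4NM+\frac4{\kappa_M}\,\mathcal E(f,f).$$

The coefficient $4/\kappa_M$ tends to $0$.

Gross's theorem ([Gr]; see [PLQR, Section 3] for the present setting) says that an inequality $\int f^2\log f^2\le\beta+\varepsilon\mathcal E(f,f)$ for such $f$ implies that $P_t:L^2\to L^q$ is bounded for $2\le q\le1+e^{4t/\varepsilon}$. Hence $P_t:L^2\to L^q$ is bounded for all $t>0$ and $2\le q<\infty$. Interpolation with the $L^\infty$ contraction, duality and the semigroup property give all $1<p\le q<\infty$. ∎

### Proof of (ii)

We first show that

$$\int e^{-tm(\xi)}d\xi=\infty\qquad\text{for every }t>0.\tag{10}$$

Let $\xi_\ell=2\pi2^\ell e_1$ for integers $\ell\ge3$. The cosines in $m(\xi_\ell)$ equal $1$ unless $i=1$ and $n>\ell$. By the second inequality in (8),

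$$m(\xi_\ell)\le2\pi^2\sum_{n>\ell}\kappa_n4^{\ell-n}+N\sum_{n\ge1}\kappa_n\min(1,\varepsilon_n^2|\xi_\ell|^2).$$

The first sum is $O(\kappa_\ell)$. In the second sum, the terms with $n^4\ge\log\ell$ satisfy $\varepsilon_n|\xi_\ell|\le2\pi2^{-n}$, so they contribute $O(1)$. The remaining terms add up to at most $\sqrt{\log\ell}$, because $\kappa_n\le n$. Thus $m(\xi_\ell)\le C\sqrt{\log\ell}$.

The integral formula for $m$ gives $m(\xi+\eta)\le2m(\xi)+2m(\eta)$, and $m$ is bounded on $B_1$. So $m\le C'\sqrt{\log\ell}$ on the pairwise disjoint balls $B_1(\xi_\ell)$. Since $\sum_\ell e^{-C't\sqrt{\log\ell}}=\infty$, (10) follows.

Now consider the Fréchet space $X=\bigcap_{1\le p<\infty}L^p$. For positive integers $n$ and $M$, the set

$$X_{n,M}=\{f\in X:\|P_nf\|_\infty\le M\}$$

is closed, convex and symmetric. Suppose it has an interior point. Then $0$ is an interior point, so for some $p\in[2,\infty)$,

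$$\|P_nf\|_\infty\le C(\|f\|_1+\|f\|_p)\qquad(f\in X).$$

For $f\in C_c$ the function $P_nf$ is continuous. Evaluating it at $0$ gives $|\int f\,d\mu_n|\le C(\|f\|_1+\|f\|_p)$. By the Hahn–Banach theorem, $\mu_n$ has a density in $L^\infty+L^{p'}$. This density is integrable, so it lies in $L^{p'}$. The Hausdorff–Young inequality then gives $e^{-nm}\in L^p$, contradicting (10).

By Baire's theorem, some $f\in X$ lies in no $X_{n,M}$. Take $u_0=|f|$. Then $P_nu_0\ge|P_nf|$ is unbounded for every integer $n\ge1$. Since the semigroup contracts $L^\infty$, $P_tu_0$ is unbounded for every $t>0$. ∎

The range of exponents in (i) cannot be enlarged. A bound $L^p\to L^\infty$ with $p<\infty$ contradicts (ii), and by duality so does a bound $L^1\to L^q$ with $q>1$.
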